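\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ic}{\operatorname{IC}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\uRHom}{\underline{\operatorname{RHom}}}
\newcommand{\sms}{\mathrm{ss}}
\newcommand{\tL}{\widetilde L}
\newcommand{\tI}{\widetilde I}

\newtheorem*{ta}{Theorem A}
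\newtheorem*{tb}{Theorem B}

\begin{document}

\title[The $d^2=0$ conjecture for $\ic$-modules]{Perverse sheaves, linear hypercohomology,\\ and the $d^2=0$ conjecture for $\ic$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vybornov identified Schubert-constructible perverse sheaves on a flag variety with $\ic$-modules, in such a way that the total complex computes hypercohomology. We prove his conjecture that this holds for all stratified spaces subject to his Koszulity restrictions, over any field and for any perversity. On a complex projective variety we show that the hypercohomology statement holds for all perverse sheaves with complex coefficients, and we determine exactly when the equivalence holds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
An $\ic$-module on a stratified space $X$ is a family of vector spaces $V_S$, indexed by the strata, with an $H^*(X)$-linear differential $d$ on $\bigoplus_S V_S\otimes IH^*(\overline S)$. The $d^2=0$ Theorem of M.~Vybornov \cite{V} makes two assertions about flag varieties: (i) constructible perverse sheaves are equivalent to $\ic$-modules, and (ii) the differential $d$ computes hypercohomology. For simplicial complexes these are due to R.~MacPherson.

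In \cite[2.8]{V} the theorem is conjectured for any stratified space under certain restrictions. The strata are contractible, the category of perverse sheaves is Koszul, and its $\Ext$ groups are given by $H^*(X)$-linear maps between intersection cohomology groups. The proof in \cite{V} needs in addition that a shift of the constant sheaf be a simple perverse sheaf, which excludes most singular spaces. We remove this assumption.

\begin{ta}
The conjecture of \cite[2.8]{V} holds for every topologically stratified space, every perversity and every field of coefficients.
\end{ta}

For a compact space and a perversity depending only on dimension we prove more: a form of (ii) holds with no assumption on the $H^*(X)$-modules.

\subsection{}
For projective varieties all the restrictions can be dropped from (ii).

\begin{tb}
Let $X$ be a complex projective variety.
\begin{enumerate}
\item To every perverse sheaf $M$ of $\bC$-vector spaces on $X$, with semisimplification $M^\sms$, one can functorially attach a class $d_M\in\Ext^1(M^\sms,M^\sms)$ such that $d_M^2=0$ and the complex $(\bH^*(M^\sms),d_M)$ computes $\bH^*(M)$.
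\item Fix a stratification with simply connected strata and coefficients of characteristic zero. The $d^2=0$ Theorem holds if and only if the groups $\Ext^1$ between simple perverse sheaves map bijectively to the boundary maps of $\ic$-modules, and the Yoneda groups $\Ext^2$ act faithfully on intersection cohomology.
\end{enumerate}
\end{tb}

Theorem \ref{main} is a more precise statement. Section \ref{Examples} gives new cases of the equivalence and shows where the results stop. In particular, (i) fails for a projective surface with three affine cells, and (ii) fails for such a surface in each positive characteristic.

\subsection{}
Cipriani and Woolf \cite{CW2} compute hypercohomology from a projective resolution of the constant sheaf in the category of perverse sheaves. The main point of Theorem A is that this resolution is \emph{linear}. Achar and Riche \cite{AR} treat flag varieties in good characteristic, with parity sheaves in place of $\ic$-sheaves.

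Theorem B(1) was known for local systems on compact K\"ahler manifolds, by work of Goldman--Millson and Simpson \cite{GoM,Si92}. Linear complexes of the same kind describe twists by rank one local systems: see Green--Lazarsfeld \cite{GL} and, for Hodge modules and perverse sheaves of geometric origin on abelian varieties, Popa--Schnell \cite{PS} and Bhatt--Schnell--Scholze \cite{BSS}. We borrow the principle that purity forces linearity from these works. Our use of weights to grade perverse sheaves follows the pattern of \cite[4.5]{BGS} and \cite{AK}, and universal extensions of twistor modules are used for local systems in \cite{BBT}.

\section{Definitions and the main theorem}

\subsection{Setup}
Sheaves have coefficients in a field $k$. Let $X$ be topologically stratified in the sense of \cite{GM}, with a finite set $\cS$ of connected strata $j_S:S\to X$. Thus the strata are manifolds, and $X$ is locally the product of a Euclidean space and the cone on a compact stratified space. A perversity is any function $p:\cS\to\bZ$. On varieties we use algebraic Whitney stratifications and the middle perversity.

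Let $D$ be the $\cS$-constructible bounded derived category and $\cP_\cS(X)$ its category of perverse sheaves \cite{BBD}. Put
$$
L_S=j_{S!*}(k_S[-p(S)]),\qquad IH^*(\overline S)=\bH^*(L_S).
$$
Let $\cP^u_\cS(X)$ be the Serre subcategory generated by the $L_S$. It equals $\cP_\cS(X)$ if the strata are simply connected.

We write $\Ext$ for morphisms in the derived category of sheaves, and $\Ext_\cP$ for Yoneda groups in a Serre subcategory $\cP$ of perverse sheaves. They agree in degree $1$, and $\Ext^2_\cP\subseteq\Ext^2$. Both act on $\bH^*=\Ext^*(k_X,-)$ by maps of right $H^*(X)$-modules.

\subsection{Definition}\label{defIC}
For distinct incident strata $S,T$ put
$$
B(S,T)=\Hom^1_{H^*(X)}(IH^*(\overline S),IH^*(\overline T)),
$$
and put $B(S,T)=0$ for all other pairs. Following \cite[2.3]{V}, an \emph{$\ic$-module} is a family of finite-dimensional spaces $V_S$ with an element $d\in\bigoplus B(S,T)\otimes\Hom(V_S,V_T)$ whose square vanishes on the \emph{total complex} $\bigoplus V_S\otimes IH^*(\overline S)$.

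Let $\cA_\cS(X)$ be the category of nilpotent $\ic$-modules, that is, iterated extensions of one-dimensional ones. For simply connected strata the nilpotence condition does not affect our results; see \ref{rem}.

\subsection{}
We say that \emph{the $d^2=0$ Theorem holds} if
\begin{itemize}
\item[(i)] there is an equivalence $\cP^u_\cS(X)\simeq\cA_\cS(X)$ taking $L_S$ to the one-dimensional module at $S$, and
\item[(ii)] it identifies $\bH^*$ with the cohomology of the total complex, as a $\delta$-functor.
\end{itemize}
We will compare this with the following conditions, in which $\cP=\cP^u_\cS(X)$ and $S,T$ are arbitrary strata.
\begin{itemize}
\item[(E1)] The map $\Ext^1(L_S,L_T)\to B(S,T)$ is bijective.
\item[(E2)] The map $\Ext^2_\cP(L_S,L_T)\to\Hom^2(IH^*(\overline S),IH^*(\overline T))$ is injective.
\end{itemize}

\subsection{Definition}
Part (ii) has a form which makes sense without (i). We call hypercohomology \emph{linear} on a Serre subcategory $\cP$ if there are
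\begin{itemize}
\item an exact functor $M\mapsto M^\sms$ taking each object to its semisimplification,
\item classes $d_M\in\Ext^1(M^\sms,M^\sms)$, natural in $M$, with $d_M^2=0$,
\item an isomorphism of $\delta$-functors $\bH^*(M)\cong H^*(\bH^*(M^\sms),d_M)$.
\end{itemize}

\subsection{}
We call $(X,\cS,p)$ \emph{Koszul} if the strata are contractible, $\cP=\cP_\cS(X)$ is the category of finite-dimensional modules over a finite-dimensional Koszul algebra, and $\Ext^*_\cP(L_S,L_T)=\Ext^*(L_S,L_T)$ for all $S,T$.

\subsection{Theorem}\label{main}
{\itshape Assume one of the following.
\begin{itemize}
\item[(A1)] $(X,\cS,p)$ is Koszul, $\End^0_{H^*(X)}(IH^*(\overline S))=k$ for all $S$, and the groups $\Ext^1(L_S,L_T)$ act faithfully on intersection cohomology.
\item[(A2)] $(X,\cS,p)$ is Koszul, $X$ is compact, and $p$ takes the same value on all zero-dimensional strata.
\item[(B)] $X$ is a complex projective variety and $k$ has characteristic zero.
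\end{itemize}
Then hypercohomology is linear on $\cP^u_\cS(X)$, and the $d^2=0$ Theorem holds if and only if {\rm(E1)} and {\rm(E2)} hold. In case {\rm(B)} with $k=\bC$, hypercohomology is linear on the category of all perverse sheaves on $X$.}

\subsection{}
Theorem B is contained in case (B). The restrictions \cite[2.8.1--2.8.5]{V} say that $(X,\cS,p)$ is Koszul, that
$$
\Ext^i(L_S,L_T)=\Hom^i_{H^*(X)}(IH^*(\overline S),IH^*(\overline T))
$$
for incident strata (possibly equal), and that the left side vanishes for other pairs. Since $\Ext^1(L_S,L_S)=0$ for simply connected $S$, they imply (A1), (E1) and (E2). So Theorem A follows as well.

\section{Pure gradings}

In this section we reduce Theorem \ref{main} to the existence of a suitable grading. Let $\cP$ be a Serre subcategory of perverse sheaves whose simple objects $L_\lambda$ have endomorphism ring $k$ and finite-dimensional hypercohomology.

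\subsection{Gradings}
A \emph{grading} of $\cP$ is an equivalence with the finite-dimensional right comodules over a graded coalgebra $C=\bigoplus_{w\ge0}C_w$, where $C_0$ has a basis of group-like elements indexed by the $\lambda$. Degrees in this grading are called \emph{weights}, and each $L_\lambda$ is placed in weight $0$.

A comodule decomposes as $M=\bigoplus M_\lambda$ over $C_0$, and we put $M^\sms=\bigoplus M_\lambda\otimes L_\lambda$. The injective hull $I_\lambda$ of $L_\lambda$ is a graded summand of $C$, and $\Hom(M,I_\lambda)=M_\lambda^*$.

The cobar complex computes $\Ext^*_\cP(L_\lambda,L_\mu)$, and identifies $C_1$ with the weight one part of $\bigoplus\Ext^1(L_\lambda,L_\mu)$. Write the coaction on $M$ as $\sum\rho_w$ with $\rho_w\in\End(M)\otimes C_w$, and put
$$
d_M=\rho_1\in\Ext^1(M^\sms,M^\sms).
$$
Coassociativity in weight two says that $\rho_1^2$ is a coboundary. Hence $d_M^2=0$.

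\subsection{Definition}\label{pure}
The grading is \emph{pure} if there are a bounded below complex $N$ of graded injective comodules and an isomorphism of $\delta$-functors
$$
\bH^i(M)\cong H^{-i}(\Hom(M,N))^*
$$
under which $\bH^i(L_\lambda)$ has weight $i$ for all $i$ and $\lambda$.

\subsection{Proposition}\label{linear}
{\itshape If $\cP$ has a pure grading, then hypercohomology is linear on $\cP$. Classes in $\Ext^i_\cP(L_\lambda,L_\mu)$ of weight other than $i$ act by zero on hypercohomology.}

\begin{proof}
The second assertion holds because the action respects weights.

For the first, split off a contractible summand to make $N$ minimal, so that its differential vanishes on the socle. Then
$$
N^{-i}=\bigoplus_\lambda \bH^i(L_\lambda)^*\otimes I_\lambda,
\qquad \Hom(M,N^{-i})^*=\bH^i(M^\sms).
$$
The components of the differential of $N$ amount to weight-preserving maps
$$
\epsilon:(I_\mu)_\lambda\otimes\bH^i(L_\lambda)\to\bH^{i+1}(L_\mu),
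\qquad (I_\mu)_\lambda\subseteq C.
$$
The differential of $\Hom(M,N)^*$ is the coaction followed by $\epsilon$. By purity, $\epsilon$ vanishes on $C_w$ for $w\ne1$, so only $\rho_1$ contributes.

Now let $M$ be the extension of $L_\lambda$ by $L_\mu$ with class $c\in C_1$. Then $\epsilon(c\otimes-)$ is its connecting homomorphism, which is the action of $c$ up to a sign depending only on $i$. Absorbing these signs identifies $\Hom(M,N)^*$ with $(\bH^*(M^\sms),d_M)$ for all $M$.
\end{proof}

\subsection{Proposition}\label{criterion}
{\itshape If the $d^2=0$ Theorem holds, then so do {\rm(E1)} and {\rm(E2)}. The converse is true if $\cP=\cP^u_\cS(X)$ has a pure grading.}

\begin{proof}
Let $B=\bigoplus B(S,T)$, and take tensor products over $k^\cS$. By definition, $\cA_\cS(X)$ consists of the nilpotent modules over the quadratic algebra $Q=T(B^*)/(R)$, where $R^*$ is the image of $B\otimes B$ in the degree two operators on $\bigoplus IH^*(\overline S)$. The groups $\Ext^1$ and $\Ext^2$ between its simple objects are $B$ and $R^*$, and the Yoneda product is the quotient map \cite[Ch.~1]{PP}. They act on the cohomology of total complexes tautologically, hence faithfully.

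If the theorem holds, it follows that $\Ext^1_\cP$ and $\Ext^2_\cP$ act faithfully and that $\dim\Ext^1(L_S,L_T)=\dim B(S,T)$. This gives (E1) and (E2).

Conversely, assume (E1), (E2) and a pure grading. By Proposition \ref{linear}, $\Ext^i_\cP(L_S,L_T)$ has weight $i$ for $i=1,2$. Therefore the algebra $\bigoplus C_w^*$ is quadratic \cite[Ch.~1]{PP}. So $M\mapsto(M^\sms,d_M)$ identifies $\cP$ with the category of pairs $(L,d)$, where $L$ is semisimple, $d\in\Ext^1(L,L)$ is nilpotent, and $d^2=0$ in $\Ext^2_\cP(L,L)$; compare \cite[3.7]{V}. By (E1) and (E2) these pairs are the objects of $\cA_\cS(X)$. This proves (i), and (ii) is Proposition \ref{linear}.
\end{proof}

\subsection{Remarks}\label{rem}
Suppose the strata are simply connected and (i) holds. Then $\cP_\cS(X)$ has enough projectives \cite{CW1}, so $Q$ is finite-dimensional and every $\ic$-module of finite length is nilpotent. Thus $\cA_\cS(X)$ is the category defined in \cite{V}.

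If (ii) also holds, then a class in $\Ext^i_Q$ of weight other than $i$ acts by zero on hypercohomology. If $\Ext^*_\cP$ acts faithfully, $Q$ must therefore be Koszul. So, given the other restrictions of \cite[2.8]{V}, Koszulity is necessary as well as sufficient.

\section{Proof of Theorem A}

\subsection{Setup}
Let $(X,\cS,p)$ be Koszul. We may take the Koszul algebra $A=\bigoplus A_j$ to be basic, so that $A_0=\bigoplus ke_S$. Let $J$ be its radical. By our assumption on $\Ext$ groups, the realization functor identifies $D^b(A)$ with $D$ \cite[Appendix]{Be87}.

The strata are contractible, so the objects $j_{S!}k_S$ form a full exceptional collection in $D$. Hence $\Ext^*$ between any two objects is finite-dimensional, and $A$ has finite global dimension.

We use the grading $C=A^*$, so $A_j$ lowers weights by $j$. Koszulity says that the degree $i$ part of
$$
E=\bigoplus_{S,T}\Ext^*(L_S,L_T)
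$$
has weight $i$. It is enough to find a grading of $A$ and a bounded complex $P$ of graded projective modules representing $k_X$ such that
\begin{equation}\label{goal}
\Ext^i(P,L_S)\ \text{ has weight } i\ \text{ for all } i \text{ and } S.
\end{equation}
Indeed, $N=A^*\otimes_AP$ then satisfies Definition \ref{pure}.

For an automorphism $\psi$ of $A$ fixing the $e_S$, let $\psi_*M$ be the module $M$ with $a$ acting as $\psi^{-1}(a)$. Let $\phi_t$ multiply $A_j$ by $t^{-j}$. Then $\phi_{t*}$ acts on $E^i$ by $t^i$.

\subsection{Lemma}\label{locsys}
{\itshape For $t$ outside the zeros of a nonzero polynomial, $\phi_{t*}k_X$ is a local system of rank one.}

\begin{proof}
In each stratum choose a point $x$ and a conical neighborhood $U$ of $x$. Choose a point $y$ in each of the finitely many connected components of the strata of $U$. For $F\in D$ we have $R\Gamma(U,F)=F_x$, and hence maps $F_x\to F_y$. By local triviality of the stratification, $F$ has locally constant cohomology if and only if these finitely many maps are isomorphisms.

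For $x\in S$, the stalk $F_x$ is dual to $R\Hom(F,j_{S*}k_S)$. Since $D^b(A)$ has a Serre functor, we get $F_x=R\Hom(Q_x,F)$ for some $Q_x\in D$. The map $F_x\to F_y$ comes from a morphism $Q_y\to Q_x$; let $Q_{xy}$ be its cone. Thus $F$ is a local system of rank one if and only if all $\Ext^*(Q_{xy},F)$ vanish and all $\Ext^*(Q_x,F)$ are $k$ in degree $0$.

For a perfect complex $Q'$, the groups $\Ext^*(Q',\phi_{t*}k_X)$ are computed by a finite-dimensional complex whose differential is a Laurent polynomial in $t$. Their dimensions are upper semicontinuous, and their Euler characteristic is constant. Our conditions hold at $t=1$, hence on a Zariski neighborhood of $1$.
\end{proof}

\subsection{Proposition}\label{caseA1}
{\itshape In case {\rm(A1)}, $\cP_\cS(X)$ has a pure grading.}

\begin{proof}
Let $P$ be the minimal complex of projective modules representing $k_X$. Then
$$
H^i:=\bigoplus_S IH^i(\overline S)=(P^{-i}/JP^{-i})^*.
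$$
Assume first that $k$ is infinite. Choose $t$ as in Lemma \ref{locsys}, such that the finitely many powers of $t$ occurring below are distinct. Put $\cL=\phi_{t*}k_X$.

\emph{Step 1.} The functor $\theta=\cL^{-1}\otimes-$ is a t-exact autoequivalence of $D$, compatible with the realization functor \cite[A.7]{Be87}. As the strata are contractible, $\theta L_S\cong L_S$. Hence $\theta\cong\vartheta_*$ for an automorphism $\vartheta$ of $A$ fixing the $e_S$.

Put $\psi=\vartheta\phi_t$. Then $\psi_*k_X\cong k_X$. By minimality, there is a chain automorphism $\Psi$ of $P$ with $\Psi(ax)=\psi(a)\Psi(x)$. The automorphism $u(m)=m\circ\Psi^{-1}$ of $H^*$ satisfies
\begin{equation}\label{equiv}
u(em)=\psi_*(e)\,u(m),\qquad e\in E,\ m\in H^*.
\end{equation}

\emph{Step 2.} Up to the Koszul sign, a class $h\in H^i(X)$ acts on $H^*$ through the element $h\otimes\mathrm{id}$ of $E^i$. This element comes from a natural transformation $\mathrm{Id}\to[i]$ which commutes with tensoring by $\cL^{-1}$. So $\theta$ fixes it, and $\psi_*$ multiplies it by $t^i$.

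By \eqref{equiv}, the operator which equals $t^{-i}u$ on $H^i$ is therefore $H^*(X)$-linear. It preserves each $IH^*(\overline S)$, and by (A1) it acts there by a scalar $c_S$. Put $c=\sum c_Se_S$ and replace $(\psi,\Psi)$ by $(c\psi c^{-1},c\Psi)$. Now $u=t^i$ on $H^i$.

For $e\in E^1$, equation \eqref{equiv} becomes $\psi_*(e)m=t\,em$. Since $E^1$ acts faithfully, $\psi_*=t$ on $E^1=(J/J^2)^*$.

\emph{Step 3.} It follows that $\psi$ acts on $J^j/J^{j+1}$ by $t^{-j}$, and that $\Psi$ acts on $J^jP^{-i}/J^{j+1}P^{-i}$ by $t^{-i-j}$. So both are diagonalizable. Give the eigenspace of $t^w$ weight $w$. This defines a grading of $A$, isomorphic to the original one, and makes $P$ a graded complex with $P^{-i}$ generated in weight $-i$. This is \eqref{goal}.

\emph{Step 4.} Let $k$ be finite. The hypotheses and the polynomial of Lemma \ref{locsys} are unchanged by a finite extension of scalars. So Steps 1--3 apply over some finite extension $k'$.

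The automorphism $\psi\phi_t^{-1}$ represents $\theta$ and acts trivially on $J/J^2$. Its order is thus a power $q$ of the characteristic. Hence $\cL^{\otimes q}$ is trivial, and so is $\cL$. We may therefore start again with $\vartheta=1$. Then $\psi=c\phi_tc^{-1}$ preserves each $A_j\otimes k'$, so the grading in Step 3 is the original one.

Let $P'$ be the complex obtained from $P$ by keeping only the $A_1$-components of the differential. It is the associated graded complex for the radical filtration, shifted by cohomological degree. By Step 3, $P\otimes k'\cong P'\otimes k'$. Complexes in a fixed range of degrees are modules over a finite-dimensional algebra, so the Noether--Deuring theorem gives $P\cong P'$. The complex $P'$ satisfies \eqref{goal}.
\end{proof}

\subsection{Proposition}\label{caseA2}
{\itshape In case {\rm(A2)}, the Koszul grading of $\cP_\cS(X)$ is pure.}

\begin{proof}
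Call weight minus degree the \emph{defect} of a homogeneous class. Thus $E$ has defect $0$. We work in the derived category of graded modules. Write $L_T\{m\}$ for any copy of $L_T$ placed in some degree $i$ and in weight $i+m$. By Koszulity,
\begin{equation}\label{orth}
\Hom(L_T\{m\},L_{T'}\{m'\})=0\quad\text{if } m\ne m'.
\end{equation}

Order the strata by dimension, and let $Z$ be the union of an initial segment. We prove by induction that $k_Z$ and the $j_{T!}k_T$ for $T\subseteq Z$ have graded lifts, and that $IH^*(\overline T)=\Ext^*(k_Z,L_T)$ has defect $0$ for $T\subseteq Z$. This is clear if $Z$ is a finite set. Let $S$ be the next stratum, of dimension $n\ge1$, and let $i$ and $j$ be the inclusions of $Z$ and $S$ in $Z'=Z\cup S$.

\emph{Step 1.} The triangles
$$
j_!j^*L_S\to L_S\to i^*L_S,\qquad i^!L_S\to L_S\to j_*j^*L_S
$$
are obtained by mutating $L_S$ through the exceptional objects $j_{T!}k_T$, $T\subseteq Z$. These objects are graded, so the triangles have graded lifts.

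We claim that $\bH^*(i^*L_S)$ has defects $\le0$ and $\bH^*(i^!L_S)$ has defects $\ge0$. The argument is the usual one for weight structures \cite{Bo}. Let $D_{\le0}$ and $D_{\ge1}$ be the extension closures of the $L_T\{m\}$, $T\subseteq Z$, with $m\le0$ and $m\ge1$ respectively. By \eqref{orth}, $\Hom(D_{\le0},D_{\ge1}[1])=0$. Reordering extensions therefore gives a triangle
$$
F'\to i^*L_S\to F'',\qquad F'\in D_{\le0},\quad F''\in D_{\ge1}.
$$
The second map is zero by adjunction and \eqref{orth}. So $i^*L_S$ is a summand of $F'$, and $\bH^*(F')$ has defects $\le0$ by induction. The proof for $i^!L_S$ is dual.

\emph{Step 2.} The sheaf $k_{Z'}$ is the extension given by a class in
$$
\Hom(k_Z,j_!k_S[1])=\bH^0(i^*j_*k_S).
$$
We show that this space has only one weight. Since $X$ is compact and $S$ is a contractible manifold,
$$
\bH^*(j_!k_S)=H_c^*(S)=k[-n],\qquad \bH^*(j_*k_S)=k.
$$
So for $n\ge2$ the space is one-dimensional.

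For $n=1$, the complex $i^*j_*k_S$ is a sum of two skyscrapers, one for each end of $S$. As $p$ agrees at the two ends, $L_S$ is a shift of $j_*k_S$ or of $j_!k_S$. Accordingly our space is a shift of $\bH^*(i^*L_S)$ or of $\bH^*(i^!L_S)$. The object $i^*L_S$, respectively $i^!L_S$, is a sum of skyscrapers $L_x\{m\}$, and $m=0$ by adjunction and \eqref{orth}. Again there is only one weight.

The extension class is thus homogeneous, and $k_{Z'}$ has a graded lift. It gives the same weights as $k_Z$ on the hypercohomology of complexes supported on $Z$.

\emph{Step 3.} It remains to show that $IH^*(\overline S)$ has defect $0$. A stratum of least dimension in $\overline S$ is a compact contractible manifold, hence a point $x$. Let $m\in IH^*(\overline S)$ be nonzero and homogeneous.

Suppose $m$ has negative defect. By Step 1 it maps to a nonzero constant in $\bH^0(j_*k_S)$, so its germ at $x$ is nonzero. Hence $em\ne0$ for some $e\in\Ext^*(L_S,L_x)$. This is impossible, since $E$ and $IH^*(x)$ have defect $0$.

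Suppose $m$ has positive defect. By Step 1 it comes from $H^n_c(S)$. The map $H^n_{\{x\}}(j_!k_S)\to H^n_c(S)$ is onto, being Verdier dual to the injection $H^0(S)\to\mathcal H^0(j_*k_S)_x$. Hence $m\in\Ext^*(L_x,L_S)\cdot IH^*(x)$. This space has defect $0$, again a contradiction.
\end{proof}

With Propositions \ref{linear} and \ref{criterion}, this proves Theorem \ref{main} in cases (A1) and (A2), and so Theorem A.

\section{Proof of Theorem B}

\subsection{Setup}
Embed $X$ in $Y=\bP^n$. Direct image identifies perverse sheaves on $X$ with a Serre subcategory of those on $Y$, and preserves $\Ext$ groups and hypercohomology. We treat two cases at once.
\begin{itemize}
\item $k=\bQ$ and $\cP=\cP^u_\cS(X)$. Here $\cM$ is the category of mixed Hodge modules on $Y$, and $\cT$ is that of graded-polarizable mixed Hodge structures.
\item $k=\bC$ and $\cP$ consists of all perverse sheaves on $X$. Here $\cM$ is the category of tame purely imaginary mixed twistor $D$-modules on $Y$, and $\cT$ is that of mixed twistor structures \cite{Si97}.
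\end{itemize}
Let $v$ be the functor from $\cM$ to perverse sheaves, and let $L_\lambda$ be the simple objects of $\cP$.

\subsection{Weights}
We use the following results of Saito \cite{Sa90a,Sa90b} in the first case, and of Sabbah and Mochizuki \cite{Sab,Mo07}, \cite[Ch.~14]{Mo15} in the second. See also \cite[Section 4]{BBT}.
\begin{itemize}
\item[(W1)] The category $\cT$ is Tannakian, with fibre functor $\omega$, and acts on $\cM$. The functor $v$ is exact and faithful, and $v(T\otimes M)=\omega(T)\otimes vM$.
\item[(W2)] Objects of $\cT$ and $\cM$ have finite weight filtrations $W$, strictly preserved by morphisms and compatible with $\otimes$. The functor $v$ takes pure objects to semisimple ones. Each $L_\lambda$ is $v\tL_\lambda$ for some $\tL_\lambda$ which is pure, say of weight $w_\lambda$.
\item[(W3)] The six operations exist and commute with $v$. In particular, the functor $T\mapsto T\otimes M$ from $D^b(\cT)$ to $D^b(\cM)$ has a right adjoint $\uRHom(M,-)$, and the counit induces isomorphisms
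$$
\omega\,\uExt^i(M,M')\cong\Ext^i(vM,vM').
$$
\item[(W4)] The dualizing complex of $Y$ is $O[n]$ with $O\in\cM$. If $M$ is pure of weight $w$, then $\bH^i(M)=\uExt^{n-i}(M,O)^*$ is pure of weight $w+i$.
\end{itemize}

We need two properties of $\cT$. First, $\Ext^2_\cT=0$, so every bounded complex over $\cT$ is the sum of its shifted cohomology objects. For Hodge structures see \cite{Be86}. For twistor structures it holds because $\Ext^1_\cT(\mathbf 1,T)=H^1(\bP^1,W_0T)$ is right exact in $T$.

Second, the weight cocharacter of the reductive quotient of the Tannaka group lifts to the whole group, by the Levi decomposition \cite{HM}. We fix a lift. It makes $\omega$ a tensor functor to graded spaces, and the grading splits $W$.

Objects of $\cM$ have finite length, so $\Ind\cM$ has injective hulls. We extend $v$, and the functors $\Ext^i$ and $\uExt^i$ in their second variable, to ind-objects by direct limits.

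\subsection{Lemma}\label{inj}
{\itshape Let $G\in\Ind\cM$ be injective, and let $G'$ be its largest subobject with $vG'\in\Ind\cP$. Then for all $M\in\cP$ we have $\Ext^i(M,vG)=0$ for $i>0$, and $\Hom(M,vG)=\Hom(M,vG')$.}

\begin{proof}
Let $F\subseteq G$ have finite length, and put $T=\uExt^i(\tL_\lambda,F)$ with $i>0$. The splitting of $\uRHom(\tL_\lambda,F)$ and (W3) give a class in $\Ext^i_\cM(T\otimes\tL_\lambda,F)$ which induces the identity of $T$. Like any Yoneda class, it is killed by a monomorphism $F\to F_1$ in $\cM$. The inclusion $F\subseteq G$ extends to $F_1$, so $T$ maps to zero in $\uExt^i(\tL_\lambda,G)$. This proves the first assertion for simple $M$, and hence for all $M$.

If $\Hom(L_\lambda,v(G/G'))\ne0$, the counit gives a nonzero map
$$
\uHom(\tL_\lambda,G/G')\otimes\tL_\lambda\to G/G'.
$$
This contradicts the maximality of $G'$, and the second assertion follows.
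\end{proof}

\subsection{Lemma}\label{hull}
{\itshape There is $\tI_\lambda\supseteq\tL_\lambda$ in $\Ind\cM$ such that $v\tI_\lambda$ is an injective hull of $L_\lambda$ in $\Ind\cP$. All weights of $\tI_\lambda/\tL_\lambda$ exceed $w_\lambda$.}

\begin{proof}
Let $G$ be an injective hull of $\tL_\lambda$. By Zorn's lemma choose $\tI$ maximal such that $\tL_\lambda\subseteq\tI\subseteq G'$ and $v\tI$ has socle $L_\lambda$.

Suppose that $\uExt^1(\tL_\mu,\tI)$ has a nonzero subobject $T\in\cT$. The inclusion of $T$ factors through $\uExt^1(\tL_\mu,F)$ for some $F\subseteq\tI$ of finite length. As in Lemma \ref{inj}, it comes from an extension of $T\otimes\tL_\mu$ by $F$. Push this out to
$$
0\to\tI\to\tI_1\to T\otimes\tL_\mu\to0.
$$
The connecting map $\omega(T)\to\Ext^1(L_\mu,v\tI)$ is injective, so $v\tI_1$ also has socle $L_\lambda$. Any extension of $\tI\subseteq G$ to $\tI_1$ is then injective and lands in $G'$. This contradicts maximality. Thus $\Ext^1(L_\mu,v\tI)=0$ for all $\mu$, and $v\tI$ is injective in $\Ind\cP$.

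Every nonzero subobject of $\tI$ contains $\tL_\lambda$, so $W_{w_\lambda-1}\tI=0$. Then $vW_{w_\lambda}\tI$ is semisimple by (W2), and so equals $L_\lambda$.
\end{proof}

\subsection{Proposition}\label{caseB}
{\itshape The category $\cP$ has a pure grading.}

\begin{proof}
Put $I_\lambda=v\tI_\lambda$. Consider the exact faithful functor
$$
\Phi(M)=\bigoplus_\lambda\Hom(M,I_\lambda)^*
$$
on $\cP$, extended to ind-objects by direct limits. It identifies $\cP$ with the finite-dimensional comodules over $C=\bigoplus_\mu\Phi(I_\mu)$ \cite{Ta}. The coaction is obtained by applying $\Phi$ to the canonical maps $M\to\Hom(M,I_\mu)^*\otimes I_\mu$, and the coproduct is the coaction on the $\Phi(I_\nu)$.

For $F\in\cM$ with $vF\in\cP$, grade $\Hom(vF,I_\lambda)^*$ as $\omega\,\uHom(F,\tI_\lambda)^*$ with weights raised by $w_\lambda$. If $F$ is pure of weight $w$, then $vF$ is semisimple, and $F$ surjects onto $\uHom(F,\tI_\lambda)^*\otimes\tL_\lambda$. Hence $\Phi(vF)$ has weight $w$.

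Grade the summand $\Phi(I_\mu)$ of $C$ by means of $\tI_\mu$, with weights lowered by $w_\mu$. By (W3) the canonical maps lift to morphisms $F\to\uHom(F,\tI_\mu)^*\otimes\tI_\mu$. So $C$ is a graded coalgebra, and each $\Phi(vF)$ is a graded comodule. By Lemma \ref{hull}, $C$ has no negative weights and $C_0=\bigoplus\Phi(L_\mu)$. We have thus graded $\cP$.

Let $O\to G^\bullet$ be an injective resolution in $\Ind\cM$, and put $N=\Phi(vG'^\bullet)[n]$. By Lemma \ref{inj} this is a complex of graded injective comodules, and for $M\in\cP$
$$
H^{-i}(\Hom(M,N))=\Ext^{n-i}(M,vO)=\bH^i(M)^*
$$
as $\delta$-functors.

Finally, apply $\Phi v$ to the counit $\uHom(\tL_\lambda,G^\bullet)\otimes\tL_\lambda\to G'^\bullet$. This identifies the graded complex $\Hom(L_\lambda,N)$ with $\omega\,\uHom(\tL_\lambda,G^\bullet)[n]$, with weights raised by $w_\lambda$. The cohomology of the latter in degree $-i$ is $\omega\,\uExt^{n-i}(\tL_\lambda,O)$, which by (W4) has weight $-i$ after raising. So the grading is pure.
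\end{proof}

\subsection{End of the proof}
Extension of scalars from $\bQ$ to a field $k$ commutes with $\Ext$ groups and hypercohomology, and takes $L_S$ to $L_S$. It therefore preserves the injective hulls $I_S$. Hence $C\otimes k$ and $N\otimes k$ give a pure grading of $\cP^u_\cS(X)$ over $k$. Propositions \ref{linear} and \ref{criterion} now complete the proof of Theorem \ref{main}. \qed

\section{Examples and final remarks}\label{Examples}

\subsection{New cases of the equivalence}
{\itshape Let $X$ be projective, with $H^1(X)=0$, and let $k$ have characteristic zero. Assume that each $\overline S$ is smooth and each map $H^*(X)\to H^*(\overline S)$ is onto. Assume also that the closures of two distinct strata of the same dimension share at most one irreducible divisor. Then the $d^2=0$ Theorem holds.}

\begin{proof}
If $T\subseteq\overline S$ has codimension $c\ge0$, then $\Ext^i(L_S,L_T)=H^{i-c}(\overline T)$. An $H^*(X)$-linear map $H^*(\overline S)\to H^*(\overline T)$ is determined by the image of $1$. So this group maps bijectively to the $H^*(X)$-linear maps of degree $i$, and $\Ext^1(L_S,L_S)=0$. Verdier duality handles $\Ext^i(L_T,L_S)$.

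For non-incident strata of complex dimensions $s$ and $t$ we have
$$
\Ext^i(L_S,L_T)=H_{s+t-i}(\overline S\cap\overline T).
$$
This vanishes for $i=1$. For $i=2$ it vanishes unless $s=t$ and there is a common divisor, in which case it is a line. Restriction to that divisor followed by the Gysin map sends $1$ to a nonzero class. Thus (E1) and (E2) hold.
\end{proof}

This applies to arrangements of linear subspaces in $\bP^n$, and to smooth projective toric varieties stratified by orbits. The strata need not be contractible, and $\cP^u_\cS(X)$ need not have enough projectives. For hyperplane arrangements, compare the quivers of Khoroshkin and Varchenko \cite{KV}.

\subsection{Example: failure of (i)}
Let $k$ have characteristic zero. Glue the lines $\bP^1\times\infty$ and $\infty\times\bP^1$ of $\widetilde X=\bP^1\times\bP^1$ by exchanging the coordinates. The result is a variety $X$ \cite{Fe}. It is finite over $\operatorname{Sym}^2\bP^1$, hence projective, and it has strata $S=\bA^2$, $\bA^1$ and a point. By \cite[3.3.2]{BGS}, $\Ext^*_\cP=\Ext^*$.

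The sheaf $L_S$ is the direct image of $k_{\widetilde X}[2]$, so
$$
\Ext^2(L_S,L_S)=H_2(\widetilde X\times_X\widetilde X).
$$
The fibre product is $\widetilde X$ with two projective lines attached at one point, so this group has dimension $4$. On the other hand, $H^*(X)=k[h]/(h^3)$, and $IH^*(X)$ is the sum of a free module of rank one and a trivial module in the middle degree. Its endomorphisms of degree $2$ form a space of dimension $3$.

So (E2) fails. Even (i) alone fails, since $\Ext^2$ in $\cA_\cS(X)$ embeds in these endomorphisms. Hypercohomology is nevertheless linear.

\subsection{Example: failure of (ii)}
Let $X$ be the one-point compactification of the total space $U$ of $\mathcal O(n)$ on $\bP^1$, where the integer $n\ge0$ vanishes in $k$. Its strata are the added point $x$, a fibre $T$ of $U$, and the complement $S\cong\bC^2$. We use the middle perversity.

The map $H^2_c(U)\to H^2(U)$ is multiplication by $n$, so $IH^*(\overline S)$ consists of two lines, in degrees $\pm2$. The generator of $H^2(X)$ acts by zero on it, and nontrivially on $IH^*(\overline T)$. Hence there is no nonzero $H^*(X)$-linear map of degree $1$ between $IH^*(\overline S)$ and any of the three intersection cohomology modules.

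Every total complex with $V_S\ne0$ therefore has cohomology in degree $-2$. But the perverse sheaf $j_{S!}k_S[2]$ has hypercohomology only in degree $2$. So hypercohomology is not linear.

For $n>0$, the space $X$ is the projective cone over a rational normal curve. Thus case (B) of Theorem \ref{main} is false in every positive characteristic. Taking $n=0$ shows that the Koszul hypothesis cannot be dropped from (A2) over any field.

\subsection{Example: Koszulity alone is not enough}
Let $X$ be a closed triangle with two vertices removed, stratified by its open faces, with $p=0$. Let $x$ be the remaining vertex, $e$ the opposite edge, and $S$ the interior. The algebra $A$ is that of a commutative square from $x$ to $S$, with one more arrow from $e$ to $S$. This space is Koszul.

The simple objects of the two edges at $x$ have no hypercohomology, and there is no $\Ext^1$ between $L_x$ and $L_S$. Let $M$ be the constant sheaf on $X\setminus e$, extended by zero. Every class in $\Ext^1(M^\sms,M^\sms)$ acts by zero on $\bH^*(M^\sms)\ne0$, whereas $\bH^*(M)=H^*(X,e)=0$. So some further hypothesis, as in (A1) or (A2), is needed.

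\subsection{}
The functor $M\mapsto(M^\sms,d_M)$ depends on the choice of a grading, and we do not claim that it is canonical. Section 5 uses a projective embedding. We have not proved Theorem B for non-projective complete varieties or for compact K\"ahler spaces.

\end{document}
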